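\documentclass[twocolumn,showpacs,aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Energy current of soliton ratchets in the presence of thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quintero et al.\ [Phys. Rev. E {\bf 71}, 058601 (2005)] showed that an ac driven, damped nonlinear Klein-Gordon system carries no time-averaged energy current, and left open whether Gaussian white noise can sustain one. We prove that in the continuum limit it cannot. On a ring discretized with mesh size $h$, the time-averaged current is almost surely bounded by $Ch^2$, for every smooth periodic potential, drive amplitude and temperature. The exponent is optimal at every positive temperature: we compute the leading coefficient for a weak sine-Gordon potential and show that it is generically nonzero.
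\end{abstract}
\pacs{05.45.Yv, 05.40.-a, 05.60.Cd, 02.50.Ey}

\maketitle

The directed motion of kinks under forces of zero mean, or soliton ratchet effect, has been analyzed in many works (see, for example, Refs.~\cite{Marchesoni,Flach,Salerno,Morales}) and observed in annular Josephson junctions \cite{Ustinov}. The standard model at nonzero temperature \cite{Flach} is the stochastic nonlinear Klein-Gordon equation
\begin{equation}
\phi_{,tt}-\phi_{,xx}=-U'(\phi)+f(t)-\beta\phi_{,t}+\xi(x,t).
\label{KG}
\end{equation}
Here $\beta>0$ is the damping, $U$ is a smooth potential of period $\lambda$, and $f$ is a continuous force of period $T$ and zero mean. The Gaussian white noise $\xi$ has covariance $\sigma^2\delta(x-x')\delta(t-t')$, where $\sigma^2=2\beta\Theta$ and $\Theta$ is the temperature. We work on a ring of length $L$ with topological charge $Q\in\mathbb{Z}$,
\begin{equation}
\phi(x+L,t)=\phi(x,t)+\lambda Q,
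\label{BC}
\end{equation}
and we write $q=\lambda Q/L$. The energy current (also called field momentum or internal current) and its time average are
\begin{equation}
J=-\int_0^L dx\,\phi_{,x}\phi_{,t},\quad
\langle J\rangle=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\,J(t).
\label{Jdef}
\end{equation}

Flach et al.\ \cite{Flach} reported a nonzero $\langle J\rangle$ in simulations of Eq.~(\ref{KG}). Quintero, S\'anchez-Rey and Casado-Pascual \cite{QSC} then proved from the momentum balance (see also Ref.~\cite{Olsen}) that $\langle J\rangle=0$ if $\xi=0$. They pointed out that their argument does not cover the noise of Ref.~\cite{Flach}, which might therefore sustain a current. Denisov, Flach and Gorbach \cite{Denisov,Gorbach} found numerically that, without noise, a spatial mesh of size $h$ produces a current of order $h^2$. They also explained how a moving kink transports energy through a separate exchange current. To our knowledge, the noisy case has remained open. The aim of this paper is to prove that, at any temperature and for any drive,
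\begin{equation}
|\langle J\rangle|\le Ch^2,
\label{main}
\end{equation}
and that the exponent cannot be improved. In particular, white noise sustains no energy current in the continuum limit.

With white noise, $\phi_{,x}$ and $\phi_{,t}$ are distributions, so $J$ has to be regularized. We use the lattice of Refs.~\cite{Flach,Gorbach}. Let $h=L/N$ with $N\ge3$, $x_n=nh$ and $\phi_{n+N}=\phi_n+\lambda Q$. Let $\nabla\phi_n=(\phi_{n+1}-\phi_n)/h$, $\Delta\phi_n=(\nabla\phi_n-\nabla\phi_{n-1})/h$ and $\Lop=\partial_t^2+\beta\partial_t-\Delta$. The equation of motion and the current are
\begin{align}
\Lop\phi_n&=-U'(\phi_n)+f(t)+\sigma\dot W_n,\label{lat}\\
J&=-\frac h2\sum_{n=1}^N(\dot\phi_n+\dot\phi_{n+1})\nabla\phi_n,\label{Jlat}
\end{align}
where the $\sqrt h\,W_n$ are independent standard Brownian motions. We write $(u,u')=h\sum_nu_nu'_n$ and $\|u\|_p^p=h\sum_n|u_n|^p$. The positive constants $C$ and $\gamma$, and those implied by $O(\cdot)$, may depend on $U$, $f$, $\beta$, $L$, $Q$, an upper bound for $\Theta$, and fixed exponents. They never depend on $h$, on the site or on time.

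The proof combines three known ideas: the splitting of the field into a Gaussian part and a smoother remainder \cite{DPD}, Bismut's derivation of integration by parts formulas from Girsanov's theorem \cite{Bismut}, and the Hermite expansion of trapezoidal sums \cite{NRS}. Girsanov arguments have also been used to prove ergodicity of the undriven stochastic sine-Gordon equation \cite{Seong}.

We begin with the balance equation for $J$. The noise acts only on the velocities and $J$ is linear in them, so It\^o's formula has no second-order term. The sums that involve only the elastic coupling or only the velocities telescope, and we obtain
\begin{align}
dJ&=[-\beta J-\lambda Qf(t)+R]\,dt+dI,\label{balance}\\
R&=\frac h2\sum_n[U'(\phi_n)+U'(\phi_{n+1})]\nabla\phi_n,\label{R}
\end{align}
where $I$ is a martingale.

This already settles the continuum problem for a noise that is white in time but regular in space. Let $\xi=\sum_i\zeta_i(x)\dot B_i(t)$, with independent Brownian motions $B_i$ and $\sum_i\int dx\,\zeta_i^2<\infty$, and let the initial energy be finite. Truncating the Fourier series of $J$ and removing the truncation gives Eq.~(\ref{balance}) with $R=\int dx\,U'(\phi)\phi_{,x}=0$ and $dI=-\sum_i(\int dx\,\zeta_i\phi_{,x})\,dB_i$. The nonuniform Fourier modes are exponentially damped and $U'$ is bounded, so $\E\int dx\,\phi_{,x}^2$ is bounded in time. Hence the martingale $\int dI/(1+t)$ converges, and $I(\tau)/\tau\to0$ almost surely by Kronecker's lemma. Solving the linear equation (\ref{balance}) gives $J(\tau)/\tau\to0$, and integrating it gives $\langle J\rangle=0$ almost surely.

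For white noise the situation is more delicate, because discretizing a product of rough fields can leave a finite correction in the limit \cite{Hairer}. The sum $R$ is the error of the trapezoidal rule for $\int U'(\phi)\,d\phi$, and it is bounded by $Ch^2\|\nabla\phi\|_3^3$. Since $\nabla\phi$ is of order $h^{-1/2}$, this gives only $O(h^{1/2})$. To reach Eq.~(\ref{main}) we must exhibit cancellations in the unknown nonequilibrium state, uniformly in time.

The wave numbers of the lattice are $k\in(2\pi/L)\mathbb{Z}$ with $-\pi/h<k\le\pi/h$. Put $\Omega_k=(2/h)\sin(kh/2)$, so that $|\Omega_k|\ge2|k|/\pi$. Let $G_k$ solve $\ddot G_k+\beta\dot G_k+\Omega_k^2G_k=0$ with $G_k(0)=0$ and $\dot G_k(0)=1$. The function $c_k=\dot G_k+\beta G_k$ solves the same equation, with $c_k(0)=1$ and $\dot c_k=-\Omega_k^2G_k$. For $k\ne0$ we have $|\Omega_k|\ge4/L$, and therefore
\begin{equation}
|\Omega_kG_k(t)|+|\dot G_k(t)|+|c_k(t)|\le Ce^{-\gamma t}.
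\label{decay}
\end{equation}
For $k=0$, $\dot G_0=e^{-\beta t}$. Let $a(t)$ be a periodic solution of $\ddot a+\beta\dot a=f$, which exists because $f$ has zero mean. We decompose
\begin{equation}
\phi_n=qx_n+a(t)+z_n+w_n,
\label{split}
\end{equation}
where $\Lop z=\sigma\dot W$, $\Lop w=-U'(\phi)$ and $w(0)=\dot w(0)=0$. Duhamel's formula and Eq.~(\ref{decay}) give, for every realization of the noise,
\begin{equation}
\|\dot w(t)\|_2+\|\nabla w(t)\|_2\le C\sup|U'|.
\label{wbound}
\end{equation}

Suppose that $\Theta>0$. Identify configurations that differ by a common shift $\lambda$, and observe the system at multiples of $T$. This defines a Feller Markov chain. At fixed $h$, all moments of $\nabla\phi$ and $\dot\phi$ are bounded in time, so the chain has an invariant probability. By Girsanov's theorem its transition probabilities are equivalent to the nondegenerate Gaussian ones of the case $U=0$, and hence to each other. Such a chain is aperiodic and positive Harris recurrent, so from every initial state it converges in total variation and obeys the law of large numbers \cite{Meyn}. Thus $\langle J\rangle$ exists almost surely and is a constant independent of the initial state. Taking expectations in Eq.~(\ref{balance}),
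\begin{equation}
\beta\langle J\rangle=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\,\E R(t).
\label{JR}
\end{equation}

We may evaluate this limit with the initial law that makes $z$ stationary modulo $\lambda$. At each time, the spatial mean of $z$ is then uniform modulo $\lambda$, the orthonormal modes $k\ne0$ are centered Gaussians of variance $\Theta/\Omega_k^2$, and the $\dot z_n$ are independent centered Gaussians of variance $\Theta/h$. These three groups of variables are independent.

Fix a time $t$ and a bond $(n,n+1)$, and set
\begin{equation}
g=\nabla\phi_n(t),\qquad m=\tfrac12[\phi_n(t)+\phi_{n+1}(t)].
\end{equation}
The variance of $\nabla z_n(t)$ is $v=\Theta(N-1)/L\le\Theta/h$. For $0\le s\le t$, its covariance with $z_j(s)$ is $\Theta\chi_j(s)$, where
\begin{equation}
\chi_j(s)=-\frac1L\sum_{k\ne0}c_k(t-s)\frac{\sin kr_j}{\Omega_k}
\label{chi}
\end{equation}
and $r_j=x_n+h/2-x_j$. This function has four properties:
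\begin{align}
&\|\chi(s)\|_p\le Ce^{-\gamma(t-s)}\quad(1\le p<\infty),\label{chi1}\\
&\chi_n(t)+\chi_{n+1}(t)=0,\label{chi2}\\
&\Lop\chi=2\beta\dot\chi,\label{chi3}\\
&\nabla w_n(t)=-\int_0^tds\,(U'(\phi),\dot\chi).\label{chi4}
\end{align}
Dots and $\Lop$ act here on the variable $s$. The first property follows from the Hausdorff-Young inequality, since the Fourier coefficients are $O(e^{-\gamma(t-s)}/|k|)$. The second holds because $\chi$ is odd in $r_j$, and the third because $\chi$ solves the time-reversed free equation. The fourth is Duhamel's formula combined with $\dot c_k=-\Omega_k^2G_k$.

Although $\dot\chi$ is not bounded uniformly in $h$, integrals such as (\ref{chi4}) are. We claim that, for every smooth $\lambda$-periodic function $V$, every integer $\nu\ge1$, every $2\le p<\infty$ and $0\le s_1\le s_2\le t$,
\begin{equation}
\Big(\E\Big|\int_{s_1}^{s_2}\!ds\,(V(\phi),\partial_s\chi^\nu)\Big|^p\Big)^{1/p}\le C_Ve^{-\gamma(t-s_2)}.
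\label{key1}
\end{equation}
To see this, integrate by parts in $s$. The boundary terms and the contribution of $\dot a+\dot w$ to $\dot\phi$ are controlled by Eqs.~(\ref{wbound}) and (\ref{chi1}). It remains to bound $(V'(\phi)\chi^\nu,\dot z)$ at a fixed time $s$. Expand $V'(\phi)=\sum_\mu V_\mu e^{i\mu\phi}$, with $\mu\in(2\pi/\lambda)\mathbb{Z}$, and define
\begin{equation}
Y_l=h\sum_{j=1}^l\chi_j^\nu e^{i\mu z_j}\dot z_j .
\end{equation}
The remaining factor $e^{i\mu(qx_j+a+w_j)}$ has modulus one, and its increments are at most $h|\mu||q+\nabla w_j|$. Summation by parts gives
\begin{equation}
|(e^{i\mu\phi}\chi^\nu,\dot z)|\le|Y_N|+|\mu|\,\|Y\|_2\,\|q+\nabla w\|_2 .
\end{equation}
The last norm has a deterministic bound by Eq.~(\ref{wbound}). Conditionally on $z(s)$ modulo $\lambda$, each $Y_l$ is a centered Gaussian of variance at most $\Theta\|\chi^\nu\|_2^2$. The $L^p$ norm of the right-hand side is therefore at most $C(1+|\mu|)e^{-\gamma(t-s)}$. Since $\sum_\mu(1+|\mu|)|V_\mu|<\infty$, integration over $s$ proves Eq.~(\ref{key1}).

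Next we obtain an exact identity for the distribution of $g$. Let $P$ be the law of the path $\phi$ on $[0,t]$. Let $P_0$, with expectation $\E_0$, be the law for $U=0$ with the same initial distribution. Write $b=U'(\phi)$ and $d\Xi=(\Lop\phi-f)\,ds$, so that $d\Xi=\sigma\,dW$ under $P_0$ and $d\Xi=\sigma\,dW-b\,ds$ under $P$. By Girsanov's theorem, $dP/dP_0=Z[\phi]$ with
\begin{equation}
\ln Z=-\frac1{\sigma^2}\int_0^t(b,d\Xi)-\frac1{2\sigma^2}\int_0^tds\,\|b\|_2^2 .
\end{equation}
The first integral is defined path by path, because $b$ is continuously differentiable in time.

Under $P_0$ the field is Gaussian once its initial spatial mean is given. Weighting it with $\exp[\epsilon(g-q)-\epsilon^2v/2]$ therefore amounts to the shift $\phi\to\phi+\epsilon\Theta\chi$ (the Cameron-Martin formula). This shift leaves $m$ unchanged by Eq.~(\ref{chi2}), and adds $\epsilon\sigma^2\dot\chi\,ds$ to $d\Xi$ by Eq.~(\ref{chi3}). Consequently, for every bounded function $F$,
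\begin{equation}
\E\big[F(m)e^{\epsilon g-\epsilon^2v/2}\big]=\E\big[F(m)e^{\Lambda(\epsilon)}\big],
\label{identity}
\end{equation}
where $e^\Lambda=e^{\epsilon q}Z[\phi+\epsilon\Theta\chi]/Z[\phi]$. With $b_\epsilon=U'(\phi+\epsilon\Theta\chi)$, this exponent reads
\begin{align}
\Lambda={}&\epsilon q-\epsilon\int_0^tds\,(b_\epsilon,\dot\chi)-\frac1\sigma\int_0^t(b_\epsilon-b,dW)\nonumber\\
&-\frac1{2\sigma^2}\int_0^tds\,\|b_\epsilon-b\|_2^2 .
\label{Lambda}
\end{align}
At fixed $h$ and $t$, all the integrands and their $\epsilon$ derivatives are bounded, locally uniformly in $\epsilon$. We may thus differentiate Eq.~(\ref{identity}) under the expectation.

We have $\Lambda(0)=0$, and every derivative $\Lambda^{(\nu)}(0)$ has moments bounded uniformly in $h$ and $t$. Indeed, the first integral in Eq.~(\ref{Lambda}) contributes
\[
-\Theta^{\nu-1}\int_0^tds\,(U^{(\nu)}(\phi),\partial_s\chi^\nu),
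\]
which is covered by Eq.~(\ref{key1}). The second contributes
\[
-\sigma^{-1}\Theta^\nu\int_0^t(U^{(\nu+1)}(\phi)\chi^\nu,dW),
\]
which is covered by the Burkholder-Davis-Gundy inequality and Eq.~(\ref{chi1}). The third contributes at most $C\sigma^{-2}\Theta^\nu\int ds\,\|\chi\|_\nu^\nu$. None of these bounds diverges as $\Theta\to0$.

Define the Hermite polynomials by $e^{\epsilon g-\epsilon^2v/2}=\sum_\nu H_\nu(g)\epsilon^\nu/\nu!$. The $\nu$th derivative of $e^\Lambda$ at zero is a polynomial in $\Lambda'(0),\dots,\Lambda^{(\nu)}(0)$, so Eq.~(\ref{identity}) yields
\begin{equation}
|\E[F(m)H_\nu(g)]|\le C_\nu\sup|F| .
\label{key2}
\end{equation}
This is the cancellation we need, since $H_\nu(g)$ itself is of order $h^{-\nu/2}$.

We now return to $R$. For the periodic function $\widetilde U=U+(h^2v/4)U''$, the sum $\sum_n[\widetilde U(\phi_{n+1})-\widetilde U(\phi_n)]$ vanishes. Subtract it from Eq.~(\ref{R}) and expand each term about its midpoint $m$. The contribution of one bond becomes
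\begin{align}
&\frac{h^3}{12}U'''(m)(g^3-3vg)+\frac{h^5}{480}U^{(5)}(m)(g^5-5vg^3)\nonumber\\
&\qquad+O(h^7|g|^7+h^7v|g|^5).
\label{Taylor}
\end{align}
The two polynomials are $H_3$ and $H_5+5vH_3$. By Eq.~(\ref{key2}), the second term has expectation $O(h^4)$. Equations (\ref{split}) and (\ref{wbound}) give $\E|g|^p\le Ch^{-p/2}$, so the remainder has expectation $O(h^{7/2})$. Summing over the $L/h$ bonds,
\begin{equation}
\E R(t)=\frac{h^3}{12}\sum_n\E[U'''(m)H_3(g)]+O(h^{5/2}).
\label{ER}
\end{equation}
One more use of Eq.~(\ref{key2}) shows that $|\E R(t)|\le Ch^2$, and Eq.~(\ref{JR}) gives Eq.~(\ref{main}).

If $\Theta=0$, let $z$ in Eq.~(\ref{split}) carry arbitrary initial data. Then $\nabla z$ and $\dot z$ decay exponentially. Integrating Eq.~(\ref{chi4}) by parts and using Eqs.~(\ref{wbound}) and (\ref{chi1}), we find $\limsup_{t\to\infty}|g|\le C$. Equation (\ref{Taylor}) with $v=0$ gives $\limsup_{t\to\infty}|R|\le Ch^2$, and Eq.~(\ref{balance}) transfers this bound to the time averages of $J$.

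{\em We conclude that $|\langle J\rangle|\le Ch^2$ for every smooth periodic potential, every continuous periodic force of zero mean, every topological charge and every initial condition. The constant is uniform on bounded ranges of temperature. For $\Theta>0$ the time average exists almost surely and is not random. For $\Theta=0$ the bound holds for all its limit points.}

To show that the exponent is optimal, we fix $\Theta>0$ and consider the sine-Gordon potential $U=\kappa(1-\cos\phi)$, with $\lambda=2\pi$ and $0<\kappa\le1$. From now on the constants may depend on $\Theta$, but not on $\kappa$. In terms of the continuum functions $c_k$ (that is, with $\Omega_k=k$ and $k\in(2\pi/L)\mathbb{Z}$), define
\begin{align}
S(r,\tau)&=\frac\Theta L\bigg[\int_0^\tau\! ds\,G_0(s)+\sum_{k\ne0}\frac{1-c_k(\tau)\cos kr}{k^2}\bigg],\label{S}\\
M(\tau)&=\int_0^Ldr\,e^{iqr-S}(q+iS_{,r})^3,\label{M}\\
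\Gamma(\tau)&=\frac1T\int_0^Tdt\,\sin[a(t)-a(t-\tau)].
\end{align}
We will prove that
\begin{align}
&\limsup_{h\to0}\big|h^{-2}\langle J\rangle-\kappa^2K\big|\le C\kappa^{9/4},\label{sharp}\\
&K=-\frac L{24\beta\Theta}\int_0^\infty d\tau\,\Gamma'(\tau)M(\tau).\label{K}
\end{align}

The identity $\sum_n(\cos\phi_n-\cos\phi_{n+1})=0$ can be written as $\sum_n\sin m\,\sin(hg/2)=0$, which implies $h\sum_n\E[g\sin m]=O(h^{1/2})$. We may therefore replace $H_3$ by $H_3-q^2H_1$ in Eq.~(\ref{ER}). Introduce the operator
\[
\D u=(\partial_\epsilon^3-q^2\partial_\epsilon)[e^{\epsilon q}u(\epsilon)]_{\epsilon=0},
\]
which annihilates constants. The exponent (\ref{Lambda}) equals $\epsilon q+\kappa\Lambda_1$ plus a term whose derivatives at $\epsilon=0$ are $O(\kappa^2)$, where
\begin{align}
\Lambda_1={}&-\epsilon\int_0^tds\,(\sin(\phi+\epsilon\Theta\chi),\dot\chi)\nonumber\\
&-\frac1{\sigma^2}\int_0^t(\sin(\phi+\epsilon\Theta\chi)-\sin\phi,d\Xi).
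\end{align}
With $\Psi=\sin m\,\D\Lambda_1$, Eqs.~(\ref{identity}) and (\ref{ER}) give
\begin{equation}
\E R(t)=-\frac{\kappa^2h^3}{12}\sum_n\E\Psi+O(\kappa^3h^2+h^{5/2}).
\label{ER2}
\end{equation}

We next replace $\E$ by $\E_0$, for $t\ge2/\kappa$. The estimates leading to Eq.~(\ref{key2}) bound $\Psi$ in $L^2$ under both $P$ and $P_0$. They also show that restricting the integrals to the window $[t-1/\kappa,t]$ changes $\Psi$ by $O(e^{-\gamma/\kappa})$ in $L^2$. The restricted $\Psi$ depends only on the path, modulo $2\pi$, in that window.

Let $t_0=t-2/\kappa$ and $y=w-2\pi l$, with the integer $l$ chosen so that the spatial mean of $y(t_0)$ lies in $[0,2\pi)$. By Eq.~(\ref{wbound}), $\|\dot y\|_2\le C\kappa$ and $\|y\|_2\le C$ on $[t_0,t]$. Choose a smooth function $\rho$ that vanishes before $t_0$, equals one in the window, and satisfies $0\le\rho\le1$ and $|\dot\rho|+|\ddot\rho|\le C\kappa$. The process $qx+a+z+\rho y$ agrees with $\phi$ modulo $2\pi$ in the window. It solves the equation for $U=0$ with an additional adapted force $\Lop(\rho y)$, which has norm at most $C\kappa$ and acts for a time $2/\kappa$. By Girsanov's theorem, the relative entropy of its law with respect to $P_0$ is at most $C\kappa$. By Pinsker's inequality, the total variation distance is at most $C\kappa^{1/2}$. The Cauchy-Schwarz inequality then gives
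\begin{equation}
\E\Psi=\E_0\Psi+O(\kappa^{1/4}).
\label{replace}
\end{equation}

The expectation $\E_0\Psi$ can be calculated exactly. The uniform spatial mean of $z$ implies $\E_0e^{i[m+\phi_j(s)]}=0$, while $\E_0e^{i[m-\phi_j(s)]}=e^{i\psi_j-S_j}$. Here $\psi_j=qr_j+a(t)-a(s)$ and, with $\tau=t-s$ and $d_k=\cos(kh/2)$,
\begin{align}
S_j=\frac\Theta L\bigg[&\int_0^\tau ds'\,G_0(s')\nonumber\\
&+\sum_{k\ne0}\frac{(1+d_k^2)/2-d_kc_k(\tau)\cos kr_j}{\Omega_k^2}\bigg].
\end{align}
Under $P_0$, the noise enters $m$ through $\sigma\int(\bar G,dW)$, where $\bar G_j=L^{-1}\sum_kd_kG_k(\tau)\cos kr_j$. Note that $\partial_sS_j=-\Theta\bar G_j$. For bounded adapted $X$, Gaussian integration by parts gives
\[
\E_0\Big[\sin m\int(X,dW)\Big]=\sigma\E_0\Big[\cos m\int ds\,(X,\bar G)\Big].
\]
Writing $\alpha_j=\psi_j-\epsilon\Theta\chi_j$ and omitting the index $j$, we obtain
\begin{align}
\E_0\Psi&=\frac h2\,\D\sum_j\int_0^t\!ds\,e^{-S}[\bar G\sin\alpha-\epsilon\dot\chi\cos\alpha]\nonumber\\
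&=\frac h{2\Theta}\,\D\sum_j\int_0^t\!ds\,[\partial_s(e^{-S}\sin\alpha)+\dot a\,e^{-S}\cos\alpha].
\label{Gauss}
\end{align}

Moreover, $h\D\sum_je^{i\alpha_j-S_j}=e^{i[a(t)-a(s)]}M_h(\tau)$, where
\begin{equation}
M_h=h\sum_je^{iqr_j-S_j}(\eta_j^3-q^2\eta_j),\quad\eta_j=q-i\Theta\chi_j .
\end{equation}
The reflection $r_j\to-r_j$ shows that $M_h$ is real, and Eq.~(\ref{chi1}) gives $|M_h(\tau)|\le Ce^{-\gamma\tau}$. Hence the boundary term in Eq.~(\ref{Gauss}) vanishes at $s=t$ and is $O(e^{-\gamma t})$ at $s=0$. Since
\[
\dot a(t-\tau)\cos[a(t)-a(t-\tau)]=\partial_\tau\sin[a(t)-a(t-\tau)],
\]
the time average of $\E_0\Psi$ is $(2\Theta)^{-1}\int_0^\infty d\tau\,\Gamma'M_h$.

Finally, the Fourier coefficients of $\chi_j$ and $S_j$ converge as $h\to0$, and they are bounded by $C/|k|$ and $C/k^2$. Their tails are therefore small uniformly in $h$, in the norm $\|\cdot\|_3$ and in the maximum norm, respectively. The limits of $\Theta\chi_j$ and $S_j$ are $-S_{,r}$ and $S$, and the term of $M_h$ linear in $\eta$ tends to the integral of a total derivative. Thus $M_h(\tau)\to M(\tau)$, and the same tail bounds show that $M$ is continuous. Dominated convergence, together with Eqs.~(\ref{JR}), (\ref{ER2}) and (\ref{replace}), proves Eq.~(\ref{sharp}).

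It remains to check that $K$ can be nonzero. Let $Q\ne0$. At $\tau=0$ we have $S=\Theta r(L-r)/(2L)$ for $0\le r\le L$. The function $\ell=iqr-S$ then has a constant second derivative, so
\begin{equation}
M(0)=i\big[e^\ell(\ell'^2-2\ell'')\big]_0^L=-2q\Theta\ne0 .
\label{M0}
\end{equation}
For the biharmonic force used in Refs.~\cite{Flach,QSC}, a shift of the time origin brings $a$ to the form $A_1\cos\omega t+A_2\cos(2\omega t+\delta)$. Up to terms of fifth order in the amplitudes,
\[
\Gamma(\tau)=-\tfrac14A_1^2A_2\sin\delta\,(2\sin\omega\tau-\sin2\omega\tau),
\]
and hence, to the same order,
\begin{equation}
K=\frac{L\omega A_1^2A_2\sin\delta}{48\beta\Theta}\,[\widehat M(\omega)-\widehat M(2\omega)],
\label{Kcubic}
\end{equation}
where $\widehat M(\omega)=\int_0^\infty d\tau\,M(\tau)\cos\omega\tau$. The cubic dependence on the amplitudes is the one dictated by symmetry \cite{Cuesta}.

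The function $\widehat M$ is real analytic because $M$ decays exponentially. If the bracket in Eq.~(\ref{Kcubic}) vanished identically, we would have $\widehat M(\omega)=\widehat M(2^l\omega)\to0$ as $l\to\infty$. This would force $M\equiv0$, contradicting Eq.~(\ref{M0}). The zeros of the bracket are therefore isolated. Also, $K$ is real analytic in $(A_1,A_2)$.

{\em We conclude that, for every $\Theta>0$ and $Q\ne0$, the coefficient $K$ is nonzero for all frequencies outside a discrete set, all phases with $\sin\delta\ne0$, and almost all amplitudes. For any such drive and any sufficiently small $\kappa>0$, $\liminf_{h\to0}h^{-2}|\langle J\rangle|>0$. The exponent in Eq.~(\ref{main}) is thus optimal.}

We close with the limits of these results. They concern the current $J$ of Eq.~(\ref{Jdef}), and they restrict neither the kink velocity nor the exchange current of Refs.~\cite{Denisov,Gorbach}. The constant in Eq.~(\ref{main}) depends on the length of the ring. The lower bound has been proved only for weak potentials, and we have not shown that $h^{-2}\langle J\rangle$ has a limit at fixed $U$. Lastly, the noise must be white in time. If it has a finite correlation time, the term $I$ in Eq.~(\ref{balance}) is no longer a martingale, and a current in the continuum is not excluded.

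\end{document}
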